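\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}

\title{Colourful paths and one extra colour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A path in a properly coloured graph $G$ is colourful if it has
  $\chi(G)$ vertices, all of different colours. Akbari, Khaghanpoor and
  Moazzeni conjectured that every connected graph other than $C_7$ has
  a $\chi(G)$-colouring in which every vertex starts a colourful path.
  Such colourings were known to exist with $2\chi(G)$ colours and with
  $\Delta(G)+1$ colours. We prove that $\chi(G)+1$ colours suffice for
  every connected graph, and that the extra colour is needed on at most
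  one vertex. This is best possible for $C_7$. We also prove the
  conjecture itself for all planar graphs.
\end{abstract}

\section{Introduction}
The following conjecture is due to Akbari, Khaghanpoor and
Moazzeni~\cite{AKM}, see also~\cite{Cameron}. A path in a properly
coloured graph $G$ is \emph{colourful} if it has $\chi(G)$ vertices and
no two of them have the same colour.
\begin{conjecture}
  Every connected graph $G \neq C_7$ has a $\chi(G)$-colouring in which
  every vertex starts a colourful path.
\label{conj:AKM}
\end{conjecture}
The conjecture is trivial for $\chi(G) \leq 2$. Akbari, Liaghat and
Nikzad~\cite{ALN} proved it when $\chi(G)=\omega(G)$, and Alishahi,
Taherkhani and Thomassen~\cite{ATT} proved it when $\chi(G)$ equals the
circular chromatic number. Bessy and Bousquet~\cite{BB} settled the case
$\chi(G)=3$ and the case of $4$-chromatic graphs with a $4$-cycle.
Bendele and Rautenbach~\cite{BR} extended the latter result to
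$k$-chromatic graphs with a $k$-cycle.\footnote{The abstract of the
  journal version of~\cite{BR} states this for any cycle of length $0$
  modulo $k$; the proof in the arXiv version treats length $k$. That
  proof uses only $k$-colourability, and under this hypothesis the
  stronger statement fails for $K_{k,k}$ with $k$ odd, cf.\
  Proposition~\ref{prop:sharp}. We do not use the stronger statement.
  Combined with~\cite{DLS}, it would imply Theorem~\ref{th:triangle}.}

For arbitrary connected graphs, the conjecture has been relaxed in three
ways. One may shorten the paths: with $\chi(G)$ colours, every vertex can
be made to start a path of $\chi(G)-1$ differently coloured
vertices~\cite{ATT}. One may ask only that every vertex lies on a
colourful path, and this too can be achieved~\cite{BR}. Finally, one may
keep the conclusion and allow more colours. Akbari, Liaghat and
Nikzad~\cite{ALN} proved that $2\chi(G)$ colours suffice and that, for
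$G \neq C_7$, so do $\Delta(G)+1$ colours. This left open the following
problem: \emph{what is the least function $f$ such that every connected
  graph $G$ has an $f(\chi(G))$-colouring in which every vertex starts a
  colourful path?} In particular, is $f(k)-k$ bounded?

Our main result, Theorem~\ref{th:main}, is that $f(k) \leq k+1$, and that
the extra colour can be confined to a single vertex. The $7$-cycle shows
that no smaller additive constant is possible. The same method applies to
any number $k \geq \chi(G)$ of colours, and in that setting the extra
colour is indispensable for every odd $k \geq 3$. We do not prove
Conjecture~\ref{conj:AKM} in general: it would amount to removing the one
exceptional vertex, and we can do this only for some classes of graphs.

In Section~\ref{sec:basic} we collect the recolouring tools. They rest
on generalized Kempe chains, in the form used by Kawarabayashi, Pedersen
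and Toft~\cite[Proposition~3]{KPT}: such a chain either frees a colour or
contains a path with a prescribed sequence of colours. In
Section~\ref{sec:nocycle} we prove Conjecture~\ref{conj:AKM} for
$k$-chromatic graphs with no cycle of length $1$ modulo $k$. In
Section~\ref{sec:main} we show that any such cycle leads to a colouring
with one exceptional vertex, and the main result follows. In
Section~\ref{sec:triangle} we prove Conjecture~\ref{conj:AKM} for
$4$-chromatic graphs containing a triangle, and hence for all planar
graphs.

\section{Notation}
\label{sec:notation}
Graphs are finite and simple, and colourings are proper. The \emph{order}
of a path is its number of vertices. Throughout, $k \geq 3$ is an
integer, and the colours of a \emph{$k$-colouring} are the elements of
$\mathbb{Z}_k$; not all of them need be used. A path is \emph{rainbow} if
its vertices have distinct colours. A $k$-colouring is \emph{full} if
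every vertex starts a rainbow path of order $k$.

Let $\varphi$ be a $k$-colouring. An \emph{$i$-vertex} is a vertex of
colour $i$, and an \emph{$i$-neighbour} is a neighbour of colour $i$. If
$uv$ is an edge and $\varphi(u)=\varphi(v)+1$, then $u$ is an \emph{upper
  neighbour} of $v$, and $v$ is a \emph{lower neighbour} of $u$. A walk
is \emph{ascending} if every step leads to an upper neighbour, and
\emph{descending} if every step leads to a lower neighbour. An ascending
or descending walk on $k$ vertices is a rainbow path. A cycle is
\emph{tight} if it is ascending in one of its two directions. Every
closed descending walk of positive length contains a tight cycle.

A vertex \emph{descends to} a set $F$ if it starts a descending path,
possibly of order one, that ends in $F$. The set of all such vertices is
the \emph{chain} of $F$. To \emph{raise} a set is to add $1$ to the
colour of each of its vertices.

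\section{Basic properties of ascending paths}
\label{sec:basic}
The first four propositions can be found in~\cite{ALN} and~\cite{BB}. We
include their short proofs.
\begin{proposition}
  If a set $R$ contains all upper neighbours of its vertices, then
  raising $R$ gives a $k$-colouring. In particular, any chain may be
  raised.
\label{prop:raise}
\end{proposition}
\begin{proof}
  An edge becomes monochromatic only if it joins a vertex of $R$ to an
  upper neighbour outside $R$.
\end{proof}

\begin{proposition}
  Let $\varphi$ be a $k$-colouring of a connected graph $G$, and let $F$
  be a non-empty set of vertices. Then there is a $k$-colouring $\psi$
  which agrees with $\varphi$ on the chain of $F$ and in which every
  vertex descends to $F$.
\label{prop:settle}
\end{proposition}
\begin{proof}
  Let $R$ be the chain of $F$, and suppose $R \neq V(G)$. As long as no
  vertex outside $R$ has a lower neighbour in $R$, we may subtract $1$
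  from every colour outside $R$ and keep the colouring proper. Some edge
  leaves $R$, so this stops after fewer than $k$ rounds. The chain of $F$
  has then grown, and no colour in $R$ has changed. Repeat.
\end{proof}
We say that $\psi$ is obtained by \emph{settling} $\varphi$ on $F$.

\begin{proposition}
  If some $k$-colouring of a connected graph $G$ has a tight cycle, then
  $G$ has a full $k$-colouring.
\label{prop:tight}
\end{proposition}
\begin{proof}
  Settle the colouring on the cycle. Now every vertex has a lower
  neighbour, and so it starts a descending path of order $k$.
\end{proof}

\begin{proposition}
  If $G$ is connected and $k$-chromatic, and no $k$-colouring of $G$ has
  a tight cycle, then $G$ contains a path of order $2k-1$.
\label{prop:long}
\end{proposition}
\begin{proof}
  Settle a $k$-colouring on a single vertex $s$ of colour $0$. Every
  descending walk is a path, and $s$ is the only vertex without a lower
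  neighbour. Let $h(v)$ be the largest number of edges in a descending
  path starting at $v$. Such a longest path ends at $s$, so $v$ has
  colour $h(v)$ modulo $k$. By Proposition~\ref{prop:raise}, we may raise
  the set $\{v : h(v) \geq k-1\}$. If $h(v) \leq 2k-3$ for all $v$, then
  the new colouring does not use the colour $k-1$, a contradiction.
\end{proof}

A \emph{nearly tight cycle} of $G$ consists of a vertex $q$, a
$k$-colouring of $G-q$, and an ascending path $p_1 \ldots p_m$ in $G-q$
such that $k$ divides $m$ and $q$ is adjacent to both $p_1$ and $p_m$.
The colouring is not required to extend to $q$. The next proposition is
the key to the main result.

\begin{proposition}
  If $G$ is $k$-colourable and has no nearly tight cycle, then every path
  of $G$ is ascending in some $k$-colouring of $G$.
\label{prop:anyPath}
\end{proposition}
\begin{proof}
  We use induction on the order of the path, the case of one vertex being
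  trivial. Let $v_1 \ldots v_i q$ be a path, let $\varphi$ be a
  $k$-colouring of $G$ in which $v_1 \ldots v_i$ is ascending, and put
  $j=\varphi(v_i)+1$. Let $R$ be the chain, taken in $G-q$, of the set of
  $j$-neighbours of $q$.

  Suppose that $R$ contains a $(j-1)$-neighbour of $q$. Then $G-q$
  contains an ascending path from a $j$-neighbour of $q$ to a
  $(j-1)$-neighbour of $q$. The order of this path is divisible by $k$,
  and we have a nearly tight cycle, contrary to assumption.

  Hence $R$ contains no $(j-1)$-neighbour of $q$. In particular,
  $v_i \notin R$, and since $R$ is a chain, none of $v_1,\ldots,v_i$ lies
  in $R$. Raise $R$ in $G-q$. All $j$-neighbours of $q$ are raised and no
  $(j-1)$-neighbour is, so $q$ no longer has a neighbour of colour $j$.
  Giving $q$ the colour $j$ makes $v_1 \ldots v_i q$ ascending.
\end{proof}

\begin{corollary}
  Every $k$-colourable graph with a cycle of length $1$ modulo $k$ has a
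  nearly tight cycle.
\label{cor:nearlyTight}
\end{corollary}
\begin{proof}
  Let $q p_1 \ldots p_m q$ be a cycle with $m$ divisible by $k$. If there
  were no nearly tight cycle, then Proposition~\ref{prop:anyPath} would
  give a $k$-colouring in which $p_1 \ldots p_m$ is ascending. Its
  restriction to $G-q$ gives a nearly tight cycle after all.
\end{proof}

\section{Graphs with no cycle of length $1$ modulo $k$}
\label{sec:nocycle}
Tuza~\cite{Tuza} showed that a graph with no cycle of length $1$ modulo
$k$ can be $k$-coloured by depth in a depth-first search tree. We run
such a search from both ends of a long path.
\begin{theorem}
  Let $G$ be a connected graph with no cycle of length $1$ modulo $k$. If
  $G$ contains a path of order $2k-2$, then $G$ has a full $k$-colouring.
\label{th:nocycle}
\end{theorem}
\begin{proof}
  Let $P = x_0 \ldots x_m$ be a path with $m=2k-3$, and give $x_i$ the
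  colour $i$. A chord of $P$ with equally coloured ends would close a
  cycle of length $1$ modulo $k$, so there is none. For each $i$ we have
  $i \geq k-1$ or $m-i \geq k-1$, and so $x_i$ starts a rainbow path of
  order $k$ in $P$.

  Let $H$ be a component of $G-V(P)$. Let $a$ be the least and $b$ the
  greatest index of a vertex of $P$ with a neighbour in $H$.

  First suppose $b \geq k-2$. Take a depth-first search tree of $H$,
  rooted at a neighbour $r$ of $x_b$, and add the path
  $x_0 \ldots x_b r$ to it. We obtain a tree rooted at $x_0$ in which
  every edge of $G$ with an end in $H$ joins a vertex to one of its
  ancestors. Colour each vertex of $H$ by its depth modulo $k$. A
  monochromatic edge would close a cycle of length $1$ modulo $k$, so
  there is none. Every vertex of $H$ has depth at least $b+1 \geq k-1$,
  and hence it starts a descending path of order $k$.

  Now suppose $b \leq k-3$. Then $m-a \geq k$. Take a depth-first search
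  tree of $H$ rooted at a neighbour $r$ of $x_a$, add the path
  $x_m \ldots x_a r$, and root the resulting tree at $x_m$. Give a vertex
  of depth $d$ the colour $m-d$; this agrees with the colours on $P$. As
  before, no edge is monochromatic, and every vertex of $H$ starts an
  ascending path of order $k$.

  There are no edges between distinct components of $G-V(P)$, so we have
  a full $k$-colouring of $G$.
\end{proof}

\begin{corollary}
  Conjecture~\ref{conj:AKM} holds for every $k$-chromatic graph with no
  cycle of length $1$ modulo $k$.
\label{cor:nocycle}
\end{corollary}
\begin{proof}
  If some $k$-colouring has a tight cycle, use
  Proposition~\ref{prop:tight}. Otherwise use Proposition~\ref{prop:long}
  and Theorem~\ref{th:nocycle}.
\end{proof}

\section{Colourings with one exceptional vertex}
\label{sec:main}
\begin{lemma}
  Let $G$ be a connected $k$-colourable graph with a cycle of length $1$
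  modulo $k$. Then there are a vertex $q$ and a $k$-colouring of $G-q$
  such that, when $q$ is given a new colour, every vertex of $G$ starts a
  rainbow path of order $k$.
\label{lem:exceptional}
\end{lemma}
\begin{proof}
  By Corollary~\ref{cor:nearlyTight}, there is a nearly tight cycle,
  given by a vertex $q$, a $k$-colouring of $G-q$ and a path
  $P=p_1 \ldots p_m$. We may assume that $p_1$ has colour $0$, so $p_m$
  has colour $-1$. In the component of $G-q$ containing $P$, settle the
  colouring on $V(P)$. In every other component $H$, choose a neighbour
  $r_H$ of $q$, settle the colouring on $\{r_H\}$, and add a constant to
  all colours in $H$ so that $r_H$ gets the colour $0$. Give $q$ a new
  colour.

  We assign to each vertex one of its neighbours as a \emph{successor}.
  The successor of $q$ is $p_m$, and that of $p_i$ is $p_{i-1}$ for
  $i \geq 2$. The successor of $p_1$, and of each $r_H$, is $q$. Every
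  remaining vertex has a lower neighbour in $G-q$, and we take one of
  these as its successor.

  Start at any vertex and follow successors until the walk has $k$ terms.
  After a visit to $q$ the walk runs through $p_m,\ldots,p_1$. Since
  $m \geq k$, the vertex $q$ occurs at most once. A term just before $q$
  has colour $0$, and a term just after $q$ has colour $-1$. Thus, if $q$
  is omitted, the colours decrease by $1$ from each term to the next. All
  $k$ terms therefore have different colours, and the walk is a rainbow
  path.
\end{proof}

\begin{theorem}
  Every connected graph $G$ has a colouring with at most $\chi(G)+1$
  colours in which every vertex starts a colourful path. Moreover, the
  colouring may be chosen so that only $\chi(G)$ colours are used on all
  but at most one of the vertices.
\label{th:main}
\end{theorem}
\begin{proof}
  If $\chi(G) \leq 2$, any optimal colouring will do. Let
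  $k=\chi(G) \geq 3$. If $G$ has a cycle of length $1$ modulo $k$, apply
  Lemma~\ref{lem:exceptional}. If not, apply Corollary~\ref{cor:nocycle}.
\end{proof}
Since $C_7$ has no full $3$-colouring (see~\cite{ALN,BB}), the
exceptional vertex cannot be avoided for all connected graphs.
Theorem~\ref{th:nocycle} and Lemma~\ref{lem:exceptional} do not require
$k$ to be the chromatic number, and so they also give the following.
\begin{corollary}
  Let $G$ be a connected $k$-colourable graph containing a path of order
  $2k-2$. Then $G$ has a colouring with $k$ colours, and one further
  colour used at most once, in which every vertex starts a rainbow path
  of order $k$.
\label{cor:general}
\end{corollary}

\begin{proposition}
  In Corollary~\ref{cor:general}, the order $2k-2$ cannot be decreased.
  If $k$ is odd, then the further colour cannot be omitted, however long
  a path $G$ contains.
\label{prop:sharp}
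\end{proposition}
\begin{proof}
  The middle vertex of a path of order $2k-3$ starts no path of order
  $k$. Now let $k$ be odd, and consider any colouring of $K_{n,n}$. The
  two sides use disjoint sets of colours. A rainbow path of order $k$ has
  $(k+1)/2$ vertices on the side where it starts. If such paths start on
  both sides, then at least $k+1$ colours are used.
\end{proof}

\section{$4$-chromatic graphs containing a triangle}
\label{sec:triangle}
In this section we prove that a connected $4$-chromatic graph containing
a triangle has a full $4$-colouring. Until the end of the proof of
Theorem~\ref{th:triangle}, let $G$ be a counterexample. All colourings
are $4$-colourings. By Proposition~\ref{prop:tight}, no colouring of $G$
has a tight cycle. Bessy and Bousquet~\cite{BB} proved that every
connected $4$-chromatic graph containing a $4$-cycle has a full
$4$-colouring, so $G$ contains no $4$-cycle.

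A colouring is \emph{rooted at $s$} if every vertex descends to $s$. In
such a colouring, $s$ is the only vertex with no lower neighbour. A
$2$-vertex is \emph{strong} if it starts a path coloured $2,3,0,1$ or
$2,3,1,0$; we call such a path a \emph{witness}. A colouring is
\emph{admissible} for an ordered triangle $(s,y_0,z)$ if these vertices
have colours $0,1,2$, respectively, the colouring is rooted at $s$, and
$z$ is strong.

\begin{proposition}
  Some ordered triangle of $G$ has an admissible colouring.
\label{prop:admissible}
\end{proposition}
\begin{proof}
  Suppose not. Let $Q=\{q_0,q_1,q_2\}$ be a triangle. Take a colouring in
  which $q_0,q_1,q_2$ have colours $2,1,0$, and settle it on $Q$. It is
  then rooted at $q_2$, so $q_0$ is not strong. Let $W_0$ be the set of
  $3$-neighbours of $q_0$, and let $U_0$ be the set of $0$-vertices with
  a neighbour in $W_0$. No vertex of $U_0$ has a $1$-neighbour, so
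  $Y_0=\{q_0\} \cup W_0 \cup U_0$ is the chain of $q_0$. It contains
  neither $q_1$ nor $q_2$.

  Raise $Y_0$. The vertices of $Y_0$ still descend to $q_0$, and all
  others still descend to $q_2$, which is now an upper neighbour of
  $q_0$. Add $1$ to every colour. The result is rooted at $q_0$, and
  $q_1,q_2,q_0$ have colours $2,1,0$. We may therefore repeat the step
  with $q_1$, and then with $q_2$, in place of $q_0$. This defines sets
  $Y_t=\{q_t\} \cup W_t \cup U_t$ for $t=0,1,2$.

  Let $u$ be an upper neighbour of $v$ in the first colouring. It remains
  so until one of the two lies in a raised set $Y_t$, and if $v$ lies in
  that set, then so does $u$. Since $q_2 \in Y_2$ and every vertex
  initially descends to $q_2$, it follows that
  $V(G)=Y_0 \cup Y_1 \cup Y_2$.

  The sets $W_t$ and $U_t$ are independent and disjoint from $Q$. Since
  $G$ has no $4$-cycle, $W_0 \cup W_1 \cup W_2$ is independent, and no
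  vertex of $W_t \cup U_t$ has a neighbour in $Q \setminus \{q_t\}$. In
  what follows, indices are taken modulo $3$. If
  $W_{t+1}=W_{t+2}=\emptyset$ for some $t$, then the independent sets
  $\{q_t\}$, $\{q_{t+1}\} \cup W_t$ and $\{q_{t+2}\} \cup U_t$ cover $G$,
  contrary to $\chi(G)=4$. Thus at least two of the sets $W_t$ are
  non-empty.

  Give $q_t$ the colour $t$, and give $W_0 \cup W_1 \cup W_2$ the colour
  $3$. For every other vertex $u$, choose $t$ with $u \in U_t$ and give
  $u$ the colour of $q_{t+1}$. This colouring is proper. Such a vertex
  $u$ starts a colourful path $u w q_t q_{t+2}$ with $w \in W_t$. A
  vertex $w \in W_t$ starts $w q_t q_{t+1} q_{t+2}$. Finally, $q_t$
  starts a colourful path which runs through $Q$ and ends in a non-empty
  set $W_{t'}$ with $t' \neq t$. So the colouring is full, a
  contradiction.
\end{proof}

Fix a triangle $(s,y_0,z)$ as in Proposition~\ref{prop:admissible}. Given
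an admissible colouring, define
\begin{eqnarray*}
  L & := & \text{the $1$-vertices whose only $0$-neighbour is $s$} \\
  B & := & \text{the non-strong $2$-vertices with all $1$-neighbours in $L$} \\
  W & := & \text{the $3$-vertices with a neighbour in $B$} \\
  U & := & \text{the $0$-vertices, other than $s$, with all $3$-neighbours in $W$} \\
  D & := & W \cup U \\
  X & := & V(G) \setminus (B \cup D) \\
  S & := & \text{the $2$-neighbours of $s$ in $X$ with no $3$-neighbour in $X$.}
\end{eqnarray*}
Since $G$ has no $4$-cycle, each $v \in B$ has exactly one $1$-neighbour,
which we denote by $p(v)$.

\begin{proposition}
  Every admissible colouring has the following properties.
  \begin{itemize}
  \item[\textnormal{(a)}] No vertex of $D$ is adjacent to $s$ or to a
    $1$-vertex.
  \item[\textnormal{(b)}] All neighbours of a $3$-vertex of $X$ lie in
    $X$.
  \item[\textnormal{(c)}] Every vertex of $X$ descends to $s$ within $X$.
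  \item[\textnormal{(d)}] Every witness lies in $X$. In particular,
    $z \in X \setminus S$.
  \item[\textnormal{(e)}] Every vertex of $X \setminus S$ starts a
    colourful path within $X \setminus S$.
  \end{itemize}
\label{prop:properties}
\end{proposition}
\begin{proof}
  Every $1$-vertex has a $0$-neighbour, and no vertex of $B$ is strong.
  Hence no vertex of $W$, and no $0$-neighbour of such a vertex, has a
  $1$-neighbour. Moreover, $s$ has no $3$-neighbour. This gives (a) and
  (d). Part (b) is immediate from the definitions of $W$ and $U$. All
  $1$-vertices lie in $X$, so by (a), (b) and the definition of $U$,
  every vertex of $X \setminus \{s\}$ has a lower neighbour in $X$. As
  there is no tight cycle, (c) follows.

  For (e), let $t \in X$ be a $3$-neighbour of $z$. The vertex $s$ starts
  $s y_0 z t$, a vertex $y \in L$ starts $y s z t$, and a strong vertex
  starts its witness. Every other vertex of $X$ starts a descending path
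  of order $4$ within $X$. Indeed, it has colour $3$ or $0$, or it is a
  $1$-vertex outside $L$, or it is a $2$-vertex with a $1$-neighbour
  outside $L$. In all these paths, any $2$-vertex after the first vertex
  has a $3$-neighbour in $X$, and so it is not in $S$.
\end{proof}

\begin{theorem}
  Every connected $4$-chromatic graph containing a triangle has a full
  $4$-colouring.
\label{th:triangle}
\end{theorem}
\begin{proof}
  We continue with the counterexample $G$. Choose an admissible colouring
  $\varphi$ with $|L|$ minimum and, subject to this, with $|X|$ maximum.
  The labels (a)--(e) refer to Proposition~\ref{prop:properties}. The
  sets belonging to another admissible colouring are marked with a prime.

\begin{claim}
  Let $\psi$ be a colouring that agrees with $\varphi$ on $X$ and on all
  neighbours of $s$, and let $\psi'$ be obtained by settling $\psi$ on
  $X$. Then $\psi'$ is admissible and $X'=X$. In particular, no vertex
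  outside $X$ that descends to $X$ in $\psi$ has colour $1$ in $\psi$.
\label{cl:recolour}
\end{claim}
  By (c) and (d), $\psi'$ is admissible. A neighbour $v$ of $s$ outside
  $X$ lies in $B$ by (a), so it descends to $p(v)$ and keeps the colour
  $2$. A $1$-vertex of $X \setminus L$ has a $0$-neighbour in
  $X \setminus \{s\}$. Hence $L' \subseteq L$, and so $L'=L$. Each
  $2$-vertex of $X$ has a witness in $X$ or a $1$-neighbour outside $L$,
  so $B' \cap X=\emptyset$. Now (b) gives $W' \cap X=\emptyset$, and (c)
  gives $U' \cap X=\emptyset$. Thus $X \subseteq X'$, and equality holds
  by the choice of $\varphi$. For the last assertion, such a vertex keeps
  its colour in $\psi'$, and all $1$-vertices of $\psi'$ lie in $X'$.

\begin{claim}
  Every vertex outside $D$ with a neighbour in $D$ is a $2$-vertex.
\label{cl:boundary}
\end{claim}
  By (a) and (b), the only other possibility is a $0$-vertex of $X$
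  adjacent to some $w \in W$. Recolouring $w$ with $1$ then contradicts
  Claim~\ref{cl:recolour}.

  \medskip
  The graph $G[D]$ is bipartite with sides $W$ and $U$. By
  Claim~\ref{cl:boundary}, it may be recoloured with the colours $3,0,1$
  in any proper way.

\begin{claim}
  Each component of $G[D]$ is a star with centre in $W$ and a possibly
  empty set of leaves in $U$. If a leaf $c$ has a neighbour outside $D$,
  then $c$ is the only leaf of its star and $c$ has a neighbour in $B$.
\label{cl:stars}
\end{claim}
  Suppose that $abc$ is a path in $G[D]$ and that $a$ has a neighbour
  outside $D$. Colour the side containing $a$ with $3$ and the other side
  with $0$, and then recolour $c$ with $1$. Now $c$ descends to $X$,
  contrary to Claim~\ref{cl:recolour}. So there is no such path. Every
  vertex of $W$ has a neighbour in $B$, and therefore every vertex of $U$
  has exactly one neighbour in $W$. This gives the stars. It also shows
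  that a leaf $c$ with a neighbour outside $D$ is the only leaf at its
  centre $w$.

  Exchange the colours of this $c$ and $w$, and settle on $X$. Both
  vertices descend to $X$, so $c$ keeps the colour $3$ and $w$ keeps the
  colour $0$. By Claim~\ref{cl:recolour}, $c \in W'$, so $c$ has a
  neighbour in $B'$. This neighbour lies outside $X$ and is not $w$, so
  it belongs to $B$.

  \medskip
  An \emph{anchor} of a vertex $a \in D$ is a neighbour of $a$ in
  $X \setminus S$. By Claim~\ref{cl:boundary}, anchors are $2$-vertices.
  A vertex with an anchor is \emph{anchored}.

\begin{claim}
  If $v \in B$ is adjacent to an anchored vertex $a \in D$, then $v$ has
  a $0$-neighbour in $X$.
\label{cl:zero}
\end{claim}
  Suppose not; in particular, $v$ is not adjacent to $s$. Colour the side
  of $G[D]$ containing $a$ with $3$, the other side with $1$, and $v$
  with $0$. This is proper, and $v$ descends to $X$ through $a$. After
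  settling on $X$, Claim~\ref{cl:recolour} gives $v \in U'$. But $v$ is
  adjacent to the $1$-vertex $p(v)$, contrary to (a).

\begin{claim}
  Let $v \in B$ be adjacent to $a \in D$. Suppose that either
  \begin{itemize}
  \item[\textnormal{(i)}] $v$ is not adjacent to $s$, and $a$ is
    anchored, or
  \item[\textnormal{(ii)}] $v$ is adjacent to $s$, and $a$ is a leaf
    whose centre $w$ is anchored.
  \end{itemize}
  Then $p(v)$ has a $2$-neighbour in $X \setminus S$.
\label{cl:parent}
\end{claim}
  Put $y=p(v)$, and suppose that all $2$-neighbours of $y$ lie in
  $B \cup S$. Then $y \neq y_0$ by (d). In case (i), let $u \neq s$ be a
  $0$-neighbour of $v$ in $X$, given by Claim~\ref{cl:zero}, and let $R$
  be a descending path from $u$ to $s$ within $X$. In case (ii), put
  $u=a$, and let $R$ be a descending path that passes through $u$, $w$
  and an anchor of $w$, and then continues to $s$ within $X$. In both
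  cases $R$ avoids $B \cup S$, and consequently it avoids $y$.

  First suppose that $y$ has a $2$-neighbour $v^* \neq v$ which is
  adjacent to $s$. Since there is no $4$-cycle, $v^*$ is the only common
  neighbour of $y$ and $s$, so we are in case (i). The other
  $2$-neighbours of $y$ lie in $B$. The $3$-neighbours of $v^*$ lie in
  $W$, and none of them is adjacent to another $2$-neighbour of $y$. Give
  $y$ the colour $2$ and $v^*$ the colour $3$. Give the colour $1$ to the
  other $2$-neighbours of $y$ and to the $3$-neighbours of $v^*$. The new
  colouring is proper and leaves $R$ unchanged. Now $s v^* y v$ followed
  by $R$ is a closed descending walk, a contradiction.

  Hence there is no such $v^*$, and all $2$-neighbours of $y$ lie in $B$.
  Give them the colour $1$, give $y$ the colour $2$, and settle on $X$.
  The vertex $y$ descends to $s$ through $v$ and $R$. The other vertices
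  of $X$ descend to $s$ within $X \setminus \{y\}$. No witness for $z$
  contains $y$: the only $0$-neighbour of $y$ is $s$, which has no
  $3$-neighbour, and a witness ending in $y,s$ would close a $4$-cycle
  with the edge $sz$. So the new colouring is admissible.

  Any neighbour of $s$ outside $X$, other than $v$, lies in $B$, is not
  adjacent to $y$, and keeps the colour $2$. The vertex $v$ has the
  $0$-neighbour $u \neq s$. Each $1$-vertex of $X \setminus L$ keeps its
  $0$-neighbours in $X$. Thus $L' \subseteq L \setminus \{y\}$, contrary
  to the choice of $\varphi$.

\begin{claim}
  Every anchor of a vertex $w \in W$ has a $3$-neighbour in $X$ or a
  $0$-neighbour in $X \setminus \{s\}$.
\label{cl:anchor}
\end{claim}
  Suppose that an anchor $x$ of $w$ has neither. Since $x \notin S$, it
  is not adjacent to $s$, and by (d) it lies on no witness. Let $v \in B$
  be a neighbour of $w$. Recolour $U$ with $1$ and $x$ with $0$, which is
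  proper, and settle on $X$. The vertex $x$ descends to $s$ through $w$,
  $v$ and $p(v)$. The other vertices of $X$ descend to $s$ within
  $X \setminus \{x\}$. So the new colouring is admissible.

  As in Claim~\ref{cl:recolour}, we get $L'=L$ and
  $X \setminus \{x\} \subseteq X'$. The $0$-vertex $x$ has a
  $1$-neighbour $y$, so $x \in X'$ by (a). Moreover, $vwxy$ is now a
  witness, so $v \in X'$. This contradicts the maximality of $|X|$.

  \medskip
  We can now define a full colouring. Keep the colours on
  $X \setminus S$, and give the colour $3$ to the independent set
  $B \cup S$, which has no $3$-neighbour in $X$. By (e), each vertex of
  $X \setminus S$ starts a colourful path. Each $v \in B$ starts
  $v\,p(v)\,s\,z$, and each $x \in S$ starts $x\,s\,z\,y_0$.

  It remains to colour the stars of $G[D]$. Their neighbours outside $D$
  now have colour $2$ or $3$, and only anchors have colour $2$. Consider
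  a star with centre $w$. Let $v \in B$ be a neighbour of $w$, and put
  $y=p(v)$. If $w$ is anchored and $v$ is not adjacent to $s$, let
  $x \in X \setminus S$ be a $2$-neighbour of $y$, given by
  Claim~\ref{cl:parent}.
  \begin{itemize}
  \item[1)] Suppose that $w$ is not anchored. Colour $w$ with $2$ and the
    leaves with $0$. Then $wvys$ is colourful, and so is $cwvy$ for each
    leaf $c$.
  \item[2)] Suppose that $w$ is anchored and no leaf is. Colour the
    leaves with $2$. If $v$ is adjacent to $s$, colour $w$ with $1$; then
    $wvsz$ and $cwvs$ are colourful for each leaf $c$. Otherwise colour
    $w$ with $0$; then $wvyx$ and $cwvy$ are colourful.
  \item[3)] Suppose that $w$ and a leaf $c$ are both anchored. By
    Claim~\ref{cl:stars}, $c$ is the only leaf and has a neighbour
    $v_1 \in B$. One of the two cases of Claim~\ref{cl:parent} applies to
    $v_1$ and $c$, so $p(v_1)$ has a $2$-neighbour
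    $x_1 \in X \setminus S$. Let $a$ be an anchor of $w$.
  \item[3.1)] Suppose that $v$ is adjacent to $s$, or that $a$ has a
    $0$-neighbour $u \in X \setminus \{s\}$. Colour $w$ with $1$ and $c$
    with $0$. Then $c\,v_1\,p(v_1)\,x_1$ is colourful. The vertex $w$
    starts $wvsz$ in the first case. In the second it starts $waut$,
    where $t \in X$ is a $3$-neighbour of $u$.
  \item[3.2)] Otherwise, $a$ has a $3$-neighbour $t \in X$ by
    Claim~\ref{cl:anchor}. Colour $w$ with $0$ and $c$ with $1$. Then
    $wvyx$ and $cwat$ are colourful.
  \end{itemize}
  In every case the colouring is proper, and each path listed uses only
  the star in question and vertices outside $D$. Thus $G$ has a full
  $4$-colouring, and this contradiction completes the proof.
\end{proof}

\begin{corollary}
  Conjecture~\ref{conj:AKM} holds for all planar graphs.
\label{cor:planar}
\end{corollary}
\begin{proof}
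  A planar graph $G$ has $\chi(G) \leq 4$ by the Four Colour
  Theorem~\cite{AH}. If $\chi(G) \leq 3$, the conjecture holds
  by~\cite{BB}. If $\chi(G)=4$, then $G$ contains a triangle by
  Gr\"otzsch's Theorem~\cite{Grotzsch}, and Theorem~\ref{th:triangle}
  applies.
\end{proof}
We leave open whether the exceptional vertex in Theorem~\ref{th:main} can
be avoided for every connected graph other than $C_7$.

\end{document}
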